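\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{remark}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{section}

\newcommand{\m}{\overline{\mathscr M}_{1,1}}
\newcommand{\scv}{\mathscr V}
\newcommand{\sco}{\mathscr O}
\newcommand{\scx}{\mathscr X}
\newcommand{\sca}{\mathscr A}
\newcommand{\bz}{\mathbb Z}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\rk}{rk}
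\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\length}{length}

\title[The best stacky approximation to the Faltings height]{The best stacky approximation to the Faltings height in characteristics 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stacky height on the moduli stack of stable elliptic curves can agree with the Faltings height to within a factor of $4$ in characteristic $2$ and a factor of $3$ in characteristic $3$, and we prove that neither factor can be lowered. In particular, a conjecture of Landesman holds. We also show that the Faltings height of principally polarized abelian varieties of dimension $g$ in characteristic $p>0$ is a stacky height exactly when $p>2g+1$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine how closely the heights attached to vector bundles by Ellenberg, Satriano, and Zureick-Brown \cite{ESZB} can approximate the Faltings height of elliptic curves over function fields. In characteristic $p$, the smallest possible multiplicative error turns out to be the largest power of $p$ dividing $12$.

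Let $k$ be a perfect field of characteristic $p>0$. By a \emph{function field} we mean $K=k(C)$, for $C$ a smooth proper geometrically connected curve over $k$. Write $\m$ for the moduli stack of stable elliptic curves over $k$, $f$ for the universal curve over it, $e$ for the identity section, and $\omega$ for the Hodge bundle.

\begin{definition}
The \emph{Faltings height} $\height(A)$ of an abelian variety $A$ over $K$ is the degree of the bundle of invariant differentials of its N\'eron model over $C$. For an elliptic curve, this is one twelfth of the degree of the minimal discriminant.
\end{definition}

Each vector bundle $\scv$ on $\m$ also gives a \emph{stacky height} $\height_\scv$ on $\m(K)$, whose definition we recall in \S\ref{section:review}. For $p\geq5$ one has $\height_\omega=\height$ \cite[Proposition 3.11]{ESZB}. Ellenberg, Satriano, and Zureick-Brown asked whether some other bundle recovers the Faltings height when $p$ is $2$ or $3$; see \cite[Question 1.3]{Lan}. For $p=3$, Landesman proved that no bundle satisfies $\height_\scv=\height$ over all function fields \cite[Theorem 1.4]{Lan}. He conjectured that the same is true with $\height$ replaced by any nonzero integer multiple \cite[Conjecture 1.5]{Lan}, and he recorded Ellenberg's question of whether any $\height_\scv$ has the Northcott property \cite[Question 1.6]{Lan}. Darda and Yasuda \cite{DY} have since realized the Faltings height in characteristic $3$ within a larger class of heights, which need not come from vector bundles.

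All three problems concern the range of the ratio $\height_\scv/\height$. Our main result says exactly how narrow this range can be. Define two bundles of rank $3$ and two constants by
\[
\scv_2:=f_*\sco(3e)\otimes\omega^{3},\quad \kappa_2:=4,
\qquad\qquad
\scv_3:=\omega\oplus(f_*\sco(2e))^\vee,\quad \kappa_3:=3 .
\]

\begin{theorem}\label{theorem:main}
Suppose $p\in\{2,3\}$, and fix any function field $K$.
\begin{enumerate}
\item For every vector bundle $\scv$ on $\m$,
\[
\limsup_{\height(E)\to\infty}\frac{\height_\scv(E)}{\height(E)}\ \geq\ \kappa_p\cdot\liminf_{\height(E)\to\infty}\frac{\height_\scv(E)}{\height(E)},
\]
where $E$ ranges over elliptic curves over $K$.
\item The constant $\kappa_p$ is optimal: every elliptic curve $E$ over $K$ satisfies
\[
\height(E)\leq\height_{\scv_p}(E)\leq\kappa_p\height(E).
\]
\end{enumerate}
\end{theorem}

Part (1) is deduced from Theorem~\ref{theorem:local} in \S\ref{subsection:deduce}, and part (2) is proved in \S\ref{subsection:proof-two}. Part (1) settles Landesman's conjecture and the characteristic $2$ case of the question of Ellenberg, Satriano, and Zureick-Brown. Part (2) gives explicit Northcott bundles.

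\begin{corollary}\label{corollary:questions}
Suppose $p\in\{2,3\}$, and fix any function field $K$.
\begin{enumerate}
\item There is no vector bundle $\scv$ on $\m$ and no real number $\lambda\neq0$ such that $\height_\scv(E)=(\lambda+o(1))\height(E)$ for elliptic curves $E$ over $K$ as $\height(E)\to\infty$.
\item If $k$ is finite, only finitely many isomorphism classes in $\m(K)$ have $\height_{\scv_p}$ below any given bound.
\end{enumerate}
\end{corollary}

We prove this in \S\ref{subsection:proof-corollary}. An obstruction remains if we allow differences of stacky heights, and in this form it extends to every dimension. Let $\sca_g$ be the moduli stack of principally polarized abelian varieties of dimension $g\geq1$ over $k$.

\begin{theorem}\label{theorem:abelian}
Suppose $p\leq2g+1$, and fix any function field $K$. Let $\overline\sca_g$ be a proper Deligne--Mumford stack over $k$ containing $\sca_g$ as an open substack, and let $h$ be a real linear combination of stacky heights of vector bundles on $\overline\sca_g$. Then, as $A$ ranges over $\sca_g(K)$,
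\[
\limsup_{\height(A)\to\infty}\frac{h(A)}{\height(A)}\ \geq\ \frac{p+1}{p-1}\cdot\liminf_{\height(A)\to\infty}\frac{h(A)}{\height(A)} .
\]
\end{theorem}

The proof is in \S\ref{subsection:proof-abelian}. The range of $p$ is optimal, because for $p>2g+1$ the Hodge bundle is known to induce the Faltings height; see Remark~\ref{remark:tame}. We do not know whether the constant $(p+1)/(p-1)$ is optimal.

\begin{remark}
The lower bounds in both theorems come from isotrivial varieties. Discarding these does not make the Faltings height of elliptic curves a stacky height: Proposition~\ref{proposition:nonisotrivial} gives a lower bound among non-isotrivial curves, with a smaller constant that we do not claim is optimal.
\end{remark}

\subsection{Idea of the proof of Theorem~\ref{theorem:main}}
For (1), we start from Landesman's strategy \cite{Lan} of restricting $\scv$ to the point of $j$-invariant $0$ and comparing reduction types. The restriction is a modular representation of a group of order $12$ or $24$. He compares a tame fiber of type $\mathrm{III}$ with cubic twists. We instead use a wild fiber of type $\mathrm{II}$ whose inertia group is the whole automorphism group. Its local stacky height is bounded below by the ranks of a few elements of the group algebra. The relations among these elements then force the ratio of stacky height to Faltings height for this fiber to be at least $\kappa_p$ times the ratio for a fiber of type $\mathrm{II}^*$ or $\mathrm I_0^*$. No classification of representations is needed. This matters for $p=2$, where there are infinitely many indecomposable ones.

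Local stacky heights of twists are the $\mathbf v$-functions of the wild McKay correspondence \cite{WY}. They were computed for $\bz/p\bz$ by Yasuda \cite{Yas} and for wild-by-tame metacyclic groups by Tavernier and Yasuda \cite{TY}. In general they are not determined by the ramification filtration \cite{Yam}, and we work with explicit integral bases.

For (2), the upper bound comes from the integrality of Weierstrass coordinate changes. If the lower bound failed, the lattice defining the stacky height would produce an integral Weierstrass equation with smaller discriminant than the minimal one.

\subsection{Overview}
In \S\ref{section:review} we write both heights as sums of local terms. In \S\ref{section:reduction} we reduce Theorem~\ref{theorem:main}(1) to a local statement, which is proved in \S\ref{section:twists} using the rank inequalities of \S\ref{section:representations}. The bundles $\scv_p$ are treated in \S\ref{section:optimal}. Abelian varieties and non-isotrivial curves are treated in \S\ref{section:combinations}.

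\section{Review of stacky heights and Faltings heights}\label{section:review}

Let $\scx$ be a proper Deligne--Mumford stack over $k$, let $\scv$ be a vector bundle on $\scx$, and let $x\in\scx(K)$. Choose a finite Galois cover $\nu:C'\to C$, with group $\Gamma$, over which $x$ extends to $x':C'\to\scx$. Then $[C'/\Gamma]$ is a tuning stack for $x$, and \cite[Definition 2.11]{ESZB} takes the following form.

\begin{definition}
The \emph{stacky height} and the \emph{stable height} of $x$ are
\[
\height_\scv(x):=-\deg\bigl(\nu_*x'^*\scv^\vee\bigr)^\Gamma,
\qquad
\height^\st_\scv(x):=\frac{\deg x'^*\scv}{\deg\nu}.
\]
\end{definition}

These do not depend on $C'$. Like the Faltings height, they are unchanged when $k$ is replaced by its algebraic closure. We therefore take $k$ to be algebraically closed whenever we compute the height of a given point.

\begin{notation}\label{notation:local}
Let $F=k((t))$ and $\sco=k[[t]]$, with $k$ algebraically closed. Write $v$ for the valuation of $\overline F$ with $v(t)=1$. Given $x\in\scx(F)$, choose a finite Galois extension $L/F$, with group $\Gamma$, such that $x$ extends to the valuation ring $\sco_L$. The pullback of $\scv^\vee$ is a free $\sco_L$-module $N$ with a semilinear action of $\Gamma$. Put $\Lambda:=N^\Gamma$. The \emph{local stacky height} is
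\[
\delta_\scv(x):=v\bigl(\det(\sco_L\otimes_\sco\Lambda\to N)\bigr)\geq0 .
\]
\end{notation}

For $x\in\scx(K)$, comparing degrees on $C'$ gives
\begin{equation}\label{equation:stacky-sum}
\height_\scv(x)=\height_\scv^\st(x)+\sum_{P\in C}\delta_\scv(x_P),
\end{equation}
where $x_P$ is the base change of $x$ to the completion at the closed point $P$; see \cite[\S2.3]{ESZB}.

The Faltings height of an elliptic curve decomposes in the same way. Let $E$ be an elliptic curve over $F$ which becomes semistable over $L$. Let $x,y$ be the coordinates of a minimal Weierstrass equation over $\sco$, and $x',y'$ those of a minimal equation over $\sco_L$. Let $\eta,\eta'$ be the corresponding invariant differentials and $\Delta,\Delta'$ the discriminants. By \cite[III.1 and VII.1.3]{AEC}, there are $u,r,s,w\in\sco_L$ with
\begin{equation}\label{equation:change}
x=u^2x'+r,\qquad y=u^3y'+su^2x'+w,\qquad \eta'=u\eta,\qquad \Delta=u^{12}\Delta'.
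\end{equation}
The \emph{local Faltings height} is $c(E):=v(u)\geq0$. For $E$ over $K$ we then have
\begin{equation}\label{equation:faltings-sum}
\height(E)=\height^\st(E)+\sum_{P\in C}c(E_P),
\qquad
\height^\st(E):=\height^\st_\omega(E)=\tfrac1{12}\deg j(E)\geq0 .
\end{equation}
If $\det\scv\simeq\omega^\mu$, then $\height^\st_\scv=\mu\height^\st$.

\begin{remark}\label{remark:twist}
Suppose $x\in\scx(F)$ is a twist of $x_0\in\scx(k)$, so that there is an isomorphism $\phi:(x_0)_L\to x_L$. Then $\gamma\mapsto\phi^{-1}\circ{}^\gamma\phi$ is a homomorphism $\Gamma\to\aut(x_0)$. It makes the fiber $M:=\scv^\vee|_{x_0}$ a $k[\Gamma]$-module, and $\phi$ identifies $N$ with $\sco_L\otimes_kM$, with the diagonal action. Thus $\delta_\scv(x)$ depends only on $L$ and $M$, and we also denote it by $\delta(L,M)$. Over $K$, a twist of a constant point has stable height $0$.
\end{remark}

\section{The reduction to twists with $j=0$}\label{section:reduction}

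In this section we state two inequalities between local stacky heights and deduce Theorem~\ref{theorem:main}(1) from them. They involve the following curves.

\begin{notation}\label{notation:curves}
For $q\in\{1,2,5\}$ prime to $p$, define elliptic curves over $\mathbb F_p(t)$ by the table below.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c|c}
p&\text{name}&\text{equation}&\text{discriminant}&c\text{ at }t=0\\ \hline
2&E_+&y^2+ty=x^3+tx+t&t^4&1/3\\
2&E_q&y^2+y=x^3+t^{-q}&1&1\\ \hline
3&E_+&y^2=x^3-tx-t&t^3&1/4\\
3&E_*&y^2=x^3-t^2x&t^6&1/2\\
3&E_q&y^2=x^3-x-t^{-q}&1&1
\end{array}
\]
All have $j$-invariant $0$. They are twists of the curve $E_0$ given by $y^2+y=x^3$ for $p=2$ and by $y^2=x^3-x$ for $p=3$.

To check the last column, note that the equations of $E_+$ and $E_*$ are minimal at $t=0$, since $v(\Delta)<12$. The curve $E_q$ has the integral equation $y^2+t^3y=x^3+t^{6-q}$ or $y^2=x^3-t^4x-t^{6-q}$, with $v(\Delta)=12$. Tate's algorithm \cite[IV.9]{ATAEC} shows that this is minimal, of type $\mathrm{II}^*$, $\mathrm{IV}^*$, $\mathrm{II}$ for $q=1,2,5$ respectively.
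\end{notation}

\begin{theorem}\label{theorem:local}
Let $k$ be algebraically closed, let $\scv$ be a vector bundle on $\m$, and view the above curves over $k((t))$.
\begin{enumerate}
\item If $p=3$, then $4\delta_\scv(E_+)\geq2\delta_\scv(E_*)+2\delta_\scv(E_1)$.
\item If $p=2$, then $3\delta_\scv(E_+)\geq4\delta_\scv(E_1)$.
\end{enumerate}
\end{theorem}

The two parts are proved in \S\ref{subsection:three} and \S\ref{subsection:two}. To obtain curves of large height over a given $K$, we substitute suitable functions for $t$.

\begin{definition}
A nonconstant function $t\in K$ is \emph{admissible} if its zeros are simple and the orders of its poles are divisible by $12$.
\end{definition}

Every $K$ contains admissible functions of arbitrarily large degree. Indeed, take a separable map $\varphi:C\to\mathbb P^1$ and put $t=G(\varphi)$, where $G$ is a separable polynomial over $k$, of large degree divisible by $12$, which does not vanish at any branch point of $\varphi$.

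\subsection{Theorem~\ref{theorem:local} implies Theorem~\ref{theorem:main}(1)}\label{subsection:deduce}
Let $t\in K$ be admissible of degree $n$, and let $E$ be one of the curves in Notation~\ref{notation:curves}, viewed over $K$. Then $E$ has good reduction away from the zeros of $t$. This is clear except for $E_+$ and $E_*$ at a pole of $t$. There, the order of the pole lets us rescale the equation so that $a_3$ (for $p=2$) or $a_4$ (for $p=3$) is a unit, and the remaining coefficients become integral.

Since $t$ is a uniformizer at each of its $n$ geometric zeros, \eqref{equation:stacky-sum} and \eqref{equation:faltings-sum} give $\height_\scv(E)=n\delta_\scv(E)$ and $\height(E)=nc(E)$, where the local heights are computed over $\overline k((t))$. So $\height(E)\to\infty$ with $n$, while $R(E):=\height_\scv(E)/\height(E)$ is independent of $t$. Therefore $R(E)$ lies between the $\liminf$ and the $\limsup$ in the theorem, which we call $a$ and $b$. By Theorem~\ref{theorem:local},
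\[
b\geq R(E_+)\geq R(E_*)+2R(E_1)\geq3a
\]
if $p=3$, and $b\geq R(E_+)\geq4R(E_1)\geq4a$ if $p=2$.\qed

\section{Representations of $\aut(E_0)$}\label{section:representations}

This section contains the linear algebra behind Theorem~\ref{theorem:local}. All vector spaces are finite dimensional over an algebraically closed field $k$. In the applications, they will be graded by the eigenvalues of an automorphism of order prime to $p$. We start with the inequality needed for $p=3$.

\begin{lemma}\label{lemma:rank-three}
Let $M=\bigoplus_{w\in\bz/4\bz}M_w$, put $d_w=\dim M_w$, and let $D$ be an endomorphism of $M$ of degree $2$. Then
\[
d_1+2d_2+3d_3+4\rk(D|_{M_0})+4\rk(D^2|_{M_1})\geq d_1+d_3+2\rk D .
\]
\end{lemma}

\begin{proof}
Put $r_w=\rk(D|_{M_w})$, so that $\rk D=\sum r_w$. Sylvester's rank inequality for $M_1\to M_3\to M_1$ gives $d_3+\rk(D^2|_{M_1})\geq r_1+r_3$. Together with $d_2\geq r_2$, this proves the lemma.
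\end{proof}

For $p=2$ we need some relations in the group algebra of the quaternion group. They are a form of its well-known presentation, which goes back to Dade \cite{Dade}. We derive them in the coordinates we will use.

\begin{notation}\label{notation:quaternion}
Let $p=2$. Let $Q$ be the group of order $8$ with elements $g_{a,b}$, for $a,b\in\mathbb F_4$ satisfying $b^2+b=a^3$, and with multiplication
\[
g_{a,b}\,g_{a',b'}=g_{a+a',\,b+b'+aa'^2}.
\]
The monomials $a^ib^l$ with $0\leq i\leq3$ and $0\leq l\leq1$ form a basis for the $k$-valued functions on $Q$. Hence there are unique $D_{il}\in k[Q]$ with
\[
g_{a,b}^{-1}=\sum_{i,l}a^ib^lD_{il}\qquad\text{for all }g_{a,b}\in Q .
\]
Put $X:=D_{10}$, $Y:=D_{20}$, and $Z:=D_{01}$.
\end{notation}

\begin{lemma}\label{lemma:relations}
The element $Z$ equals $1+g_{0,1}$ and is central. Moreover,
\begin{equation}\label{equation:relations}
Z^2=0,\qquad X^2=YZ,\qquad XY+YX=Z+XYZ .
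\end{equation}
\end{lemma}

\begin{proof}
Setting $a=0$ gives $Z=1+g_{0,1}$. As $g_{0,1}$ is a central involution, $Z$ is central and $Z^2=0$. From $Zg_{a,b}^{-1}=g_{a,b}^{-1}+g_{a,b+1}^{-1}=\sum_ia^iD_{i1}$ we get $D_{i1}=ZD_{i0}$.

Next, expand $g_{a,b}^{-1}g_{a',b'}^{-1}=g^{-1}_{a+a',\,b+b'+a^2a'}$ in monomials. The terms free of $b$ and $b'$ give
\[
\sum_{i,i'}a^ia'^{i'}D_{i0}D_{i'0}=\sum_i(a+a')^i(D_{i0}+a^2a'D_{i1}).
\]
As functions on $\mathbb F_4^2$, the products $a^2a'(a+a')^i$ for $i=0,1,2,3$ are
\[
a^2a',\qquad a^3a'+a^2a'^2,\qquad aa'+a^2a'^3,\qquad aa'^2+a^3a'^3 .
\]
Comparing the coefficients of $aa'$, $aa'^2$, and $a^2a'$, we find
\[
X^2=D_{21},\qquad XY=D_{30}+D_{31},\qquad YX=D_{30}+Z .
\]
Since $D_{21}=YZ$ and $D_{31}=ZD_{30}=XYZ$, the relations follow.
\end{proof}

The next inequality is the source of the constant $\kappa_2=4$.

\begin{proposition}\label{proposition:rank-two}
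Let $M=\bigoplus_{w\in\bz/3\bz}M_w$ be a $k[Q]$-module on which $X,Y,Z$ have degrees $-1,-2,0$. Put $d_w=\dim M_w$, $r_w=\rk(Z|_{M_w})$, and
\[
B:=\{m\in M_0: Xm=Ym=Zm=0\}.
\]
Then
\[
d_1+2d_2+3(d_0-\dim B)+3r_1\geq4\rk Z .
\]
\end{proposition}

\begin{proof}
Let $I_w\subset K_w$ be the image and kernel of $Z$ on $M_w$. Define nonnegative integers
\begin{align*}
\epsilon_0&:=\dim K_0/B=d_0-r_0-\dim B,\\
\epsilon_1&:=\dim K_1=d_1-r_1,\\
\epsilon_2&:=\dim K_2/I_2=d_2-2r_2 .
\end{align*}
The left side of the claimed inequality is $3\epsilon_0+\epsilon_1+2\epsilon_2+3r_0+4r_1+4r_2$. It is therefore enough to show $r_0\leq\epsilon_0+\epsilon_1+\epsilon_2$. Since $I_0/(I_0\cap B)$ injects into $K_0/B$, this reduces to
\begin{equation}\label{equation:intersection}
\dim(I_0\cap B)\leq\epsilon_1+\epsilon_2 .
\end{equation}

Let $M':=\{m\in M_0:Zm\in B\}$, so that $ZM'=I_0\cap B$. For $m\in M'$ we have $Xm\in K_2$ and $Ym\in K_1$, and \eqref{equation:relations} gives $Zm=XYm+YXm$. Let $M''$ be the kernel of the map $M'\to K_2/I_2$ induced by $X$. It has codimension at most $\epsilon_2$ in $M'$.

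Given $m\in M''$, write $Xm=Zn$ with $n\in M_2$. Then $ZXn=X^2m=YZm=0$, so $Xn\in K_1$. Also $YXm=YZn=X^2n$. Hence
\[
Zm=X(Ym+Xn)\in XK_1 .
\]
Thus $\dim ZM''\leq\epsilon_1$, which proves \eqref{equation:intersection}.
\end{proof}

\section{Computing local heights of twists}\label{section:twists}

We now prove Theorem~\ref{theorem:local}. We keep the notation of Remark~\ref{remark:twist}, so that $\Lambda=(\sco_L\otimes M)^\Gamma$. The first lemma turns $\delta(L,M)$ into a count of linear conditions.

\begin{notation}\label{notation:projection}
Suppose $\Gamma=\Gamma_1\rtimes\langle\tau\rangle$, where $\Gamma_1$ is a $p$-group and $\tau$ has order $n$ prime to $p$. Write $F':=L^{\Gamma_1}=k((u))$ with $u^n=t$, put $\sco':=k[[u]]$, and define $\zeta$ by $\tau u=\zeta u$. Let $M_w\subset M$ be the $\zeta^{-w}$-eigenspace of $\tau$, and put $d_w:=\dim M_w$. Then
\[
\Lambda_0:=(\sco'\otimes M)^{\langle\tau\rangle}=\bigoplus_{w=0}^{n-1}u^w\sco\otimes M_w .
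\]
We write elements of $\Lambda_0$ as $m=m_0+um_1+u^2m_2+\cdots$, with $m_i\in M_{i\bmod n}$. Finally, let $\pr:L\to F'$ be an $F'$-linear map commuting with $\tau$, such that $\pr(1)=1$ and $\pr(\sco_L)\subset\sco'$. It induces a map $\pr:\Lambda\to\Lambda_0$.
\end{notation}

\begin{lemma}\label{lemma:projection}
In this situation,
\[
\delta(L,M)=\frac1n\sum_{w=0}^{n-1}wd_w+\length_\sco(\Lambda_0/\pr\Lambda).
\]
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_d$ of $M$ in which $\Gamma_1$ acts by upper unitriangular matrices, and take all determinants in this basis. By Galois descent, the functor $M\mapsto(L\otimes M)^{\Gamma_1}$ is exact. Hence $(L\otimes M)^{\Gamma_1}$ has an $F'$-basis $f_1,\dots,f_d$ with $f_i\in e_i+\sum_{l<i}Le_l$. Both $(f_i)$ and $(\pr f_i)$ have determinant $1$. By $F'$-linearity, any $d$ vectors in $(L\otimes M)^{\Gamma_1}$ have the same determinant as their images under $\pr$.

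Apply this to a basis of $\Lambda$, whose determinant has valuation $\delta(L,M)$. The lemma follows, because the determinant of a basis of $\Lambda_0$ has valuation $\frac1n\sum wd_w$.
\end{proof}

As a first application we recover Yasuda's formula for cyclic extensions \cite{Yas}.

\begin{lemma}\label{lemma:cyclic}
Let $q>0$ be prime to $p$. Let $L_q=F(\alpha)$, where $\alpha^p-\alpha=t^{-q}$, and let $\sigma$ be the automorphism $\alpha\mapsto\alpha+1$. If $\sigma$ acts on $M$ by one Jordan block of size $d$, then $\delta(L_q,M)=\sum_{i=0}^{d-1}\lceil iq/p\rceil$. Consequently, for every $M$ and every integer $l\geq1$,
\[
\delta(L_1,M)=\rk(\sigma-1),\qquad \delta(L_{lp-1},M)=l\,\delta(L_{p-1},M).
\]
\end{lemma}

\begin{proof}
The elements $\binom\alpha i$ for $0\leq i<p$ form an $F$-basis of $L_q$. Their valuations $-iq/p$ are distinct modulo $\bz$, so a linear combination is integral exactly when each term is. Let $\pr$ be the coefficient of $1$, and put $D=\sigma^{-1}-1$ on $M$. By Pascal's identity, the invariants of $L_q\otimes M$ are the sums $\sum_i\binom\alpha iD^im$ with $m\in F\otimes M$. Hence
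\[
\pr\Lambda=\{m: D^im\in t^{\lceil iq/p\rceil}\sco\otimes M\text{ for }0\leq i<p\}.
\]
In a basis $e_0,\dots,e_{d-1}$ with $De_i=e_{i-1}$ and $De_0=0$, this lattice is $\bigoplus_it^{\lceil iq/p\rceil}\sco e_i$. Lemma~\ref{lemma:projection} with $n=1$ gives the first formula. The other two follow by summing over Jordan blocks, as $\lceil i/p\rceil=1$ and $\lceil i(lp-1)/p\rceil=il$ for $0<i<p$.
\end{proof}

For the rest of this section, $p\in\{2,3\}$ and $M=\scv^\vee|_{E_0}$. The group $\aut(E_0)$ is $\mathrm{SL}_2(\mathbb F_3)$ for $p=2$ and the dicyclic group of order $12$ for $p=3$; see \cite[Appendix A]{AEC}. In both cases it has a unique involution and a unique subgroup of order $p$. The curve $E_q$ becomes isomorphic to $E_0$ over $L_q$, by translating $y$ (for $p=2$) or $x$ (for $p=3$) by $\alpha$. Thus $\gal(L_q/F)$ maps onto the subgroup of order $p$, and
\begin{equation}\label{equation:e-one}
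\delta_\scv(E_1)=\rk(\sigma-1)\quad\text{for any $\sigma\in\aut(E_0)$ of order $p$.}
\end{equation}

\subsection{Proof of Theorem~\ref{theorem:local} for $p=3$}\label{subsection:three}
Let $L=F(u,\alpha)$, where $u^4=t$ and $\alpha^3-\alpha=u^{-2}$. This is a Galois extension of degree $12$. Its group $\Gamma$ is generated by
\[
\sigma:(u,\alpha)\mapsto(u,\alpha+1),\qquad \tau:(u,\alpha)\mapsto(\zeta u,-\alpha),
\]
with $\zeta$ a primitive fourth root of unity. The map $(x,y)\mapsto(u^2(x+\alpha),u^3y)$ is an isomorphism $E_0\to E_+$ over $L$. Its coefficients generate $L$, so $\Gamma\to\aut(E_0)$ is injective, and hence bijective.

We use Notation~\ref{notation:projection} with $n=4$. The operator $D:=\sigma-\sigma^{-1}=-\sigma(\sigma-1)$ on $M$ anticommutes with $\tau$, so it has degree $2$. By \eqref{equation:e-one}, $\delta_\scv(E_1)=\rk D$. The curve $E_*$ is the quadratic twist of $E_0$ by $\sqrt t$, and the involution $\tau^2$ has $(-1)$-eigenspace $M_1\oplus M_3$. So Lemma~\ref{lemma:projection}, applied to $F(\sqrt t)$, gives $2\delta_\scv(E_*)=d_1+d_3$.

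It remains to treat $E_+$. The elements $1,u\alpha,u^2\alpha^2$ form an $\sco'$-basis of $\sco_L$, since $u\alpha$ is a uniformizer. Let $\pr$ be the coefficient of $1$. Suppose $z=m+\alpha m'+\alpha^2m''$ lies in $\Lambda$, where $m,m',m''\in F'\otimes M$. Taking the coefficient of $1$ in the equations $\sigma^{\pm1}z=z$ gives
\[
m\pm m'+m''=\sigma^{\mp1}m .
\]
Hence $m'=Dm$ and $m''=-D^2m$. Integrality says that $u$ divides $m'$ and $u^2$ divides $m''$. In particular, every $m\in\pr\Lambda$ satisfies $Dm_0=0$ and $D^2m_1=0$. Lemmas~\ref{lemma:projection} and~\ref{lemma:rank-three} now give
\begin{align*}
4\delta_\scv(E_+)&\geq d_1+2d_2+3d_3+4\rk(D|_{M_0})+4\rk(D^2|_{M_1})\\
&\geq d_1+d_3+2\rk D=2\delta_\scv(E_*)+2\delta_\scv(E_1),
\end{align*}
as required.\qed

\subsection{Proof of Theorem~\ref{theorem:local} for $p=2$}\label{subsection:two}
Let $L=F(u,S,T)$, where
\[
u^3=t,\qquad S^4+S=u^{-1},\qquad T^2+T=S^3+u^{-3},
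\]
and put $F'=F(u)$. Substitution shows that
\begin{equation}\label{equation:isomorphism}
(x,y)\mapsto\bigl(u^2(x+S^2),\ u^3(y+Sx+T)\bigr)
\end{equation}
is an isomorphism $E_0\to E_+$ over $L$.

We first find an integral basis. Write $v'=3v$, so that $v'(u)=1$ and $v'(S)=-1/4$. The element $T_1:=T+u^{-1}S^2$ satisfies
\[
T_1^2+T_1=S^3+u^{-1}S^2+u^{-2}S,
\]
so $v'(T_1)=-9/8$. Thus $[L:F']=8$. The elements $1,uS,uS^2,uS^3$ and $u^2S^iT_1$, for $0\leq i\leq3$, have $v'$-values $0,\frac18,\dots,\frac78$ in some order, so they form an $\sco'$-basis of $\sco_L$. We have $u^2S^iT_1=u^2S^iT+uS^{i+2}$, $uS^4=uS+1$, and $uS^5=uS^2+S$. Therefore
\begin{equation}\label{equation:basis}
1,\quad uS,\quad uS^2,\quad uS^3,\quad u^2T,\quad u^2ST,\quad u^2S^2T,\quad u^2S^3T+S
\end{equation}
is also an $\sco'$-basis of $\sco_L$.

Next we describe the Galois group. The group $Q$ of Notation~\ref{notation:quaternion} acts on $L$ over $F'$ by
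\[
g_{a,b}:(S,T)\mapsto(S+a,\ T+a^2S+b).
\]
For a primitive cube root of unity $\zeta$, there is also the automorphism $\tau:(u,S,T)\mapsto(\zeta u,\zeta^{-1}S,T)$. So $L/F$ is Galois with group $\Gamma=Q\rtimes\langle\tau\rangle$. The coefficients of \eqref{equation:isomorphism} generate $L$, so $\Gamma\to\aut(E_0)$ is injective, and hence bijective. By \eqref{equation:e-one} and Lemma~\ref{lemma:relations}, $\delta_\scv(E_1)=\rk Z$.

We use Notation~\ref{notation:projection} with $n=3$, and with $\pr$ the coefficient of $1$ in the $F'$-basis $S^iT^l$, where $0\leq i\leq3$ and $0\leq l\leq1$. This map commutes with $\tau$, and it sends $\sco_L$ into $\sco'$ by \eqref{equation:basis}. Since $\tau g_{a,b}\tau^{-1}=g_{\zeta a,b}$, we have $\tau D_{il}\tau^{-1}=\zeta^iD_{il}$. Thus $X,Y,Z$ have degrees $-1,-2,0$ on $M$.

Now let $z=\sum S^iT^lz_{il}\in\Lambda$, with $z_{il}\in F'\otimes M$, and put $m=\pr z=z_{00}$. Invariance under $g_{a,b}$ says
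\[
\sum_{i,l}S^iT^l\,g_{a,b}^{-1}z_{il}=\sum_{i,l}(S+a)^i(T+a^2S+b)^lz_{il}.
\]
When we expand the right side, the only monomial outside our basis is in the term $a^2S^4z_{31}=a^2(S+u^{-1})z_{31}$. Applying $\pr$ therefore gives
\[
g_{a,b}^{-1}m=\sum_{i,l}a^ib^lz_{il}+a^2u^{-1}z_{31}.
\]
Comparing with the definition of the $D_{il}$, we obtain
\[
z_{01}=Zm,\qquad z_{10}=Xm,\qquad z_{31}=D_{31}m,\qquad z_{20}=Ym+u^{-1}z_{31}.
\]
By \eqref{equation:basis}, $u^2$ divides $z_{01}$ and $z_{31}$, while $u$ divides $z_{20}$ and $z_{10}+u^{-2}z_{31}$. Hence $\pr\Lambda$ is contained in the kernel of the $k$-linear map
\[
\Lambda_0\to M^{4},\qquad m\mapsto(Xm_0+D_{31}m_2,\ Ym_0,\ Zm_0,\ Zm_1).
\]
The restriction of this map to $M_0\oplus uM_1$ has rank $d_0-\dim B+r_1$, in the notation of Proposition~\ref{proposition:rank-two}. This number is thus a lower bound for the length of $\Lambda_0/\pr\Lambda$. By Lemma~\ref{lemma:projection} and Proposition~\ref{proposition:rank-two},
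\[
3\delta_\scv(E_+)\geq d_1+2d_2+3(d_0-\dim B)+3r_1\geq4\rk Z=4\delta_\scv(E_1),
\]
as required.\qed

\section{Computing heights for $\scv_2$ and $\scv_3$}\label{section:optimal}

We turn to Theorem~\ref{theorem:main}(2), which holds place by place. In the next two lemmas, $E$ is an arbitrary elliptic curve over $F$ and $c=c(E)$. We use the notation of \eqref{equation:change}, so that $v(u)=c$.

\begin{lemma}\label{lemma:v-three}
If $p=3$, then $c\leq\delta_{\scv_3}(E)\leq3c$.
\end{lemma}

\begin{proof}
Local stacky heights are additive in direct sums. For $\omega$, we have $N=\sco_Lu^{-1}\eta^{-1}$ and $\Lambda=\sco t^{-\lfloor c\rfloor}\eta^{-1}$, so this summand contributes $c-\lfloor c\rfloor$.

For the other summand, $N=\sco_L+\sco_Lx'$ and $\Lambda=N\cap(F+Fx)$. Since $x\in N$, the lattice $\Lambda$ has a basis $1,\ t^{-\ell}(x-\lambda)$ with $\lambda\in F$ and $\ell\geq0$. This summand contributes $2c-\ell$. In particular $\ell\leq2c$, and
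\[
\delta_{\scv_3}(E)=3c-\lfloor c\rfloor-\ell\leq3c .
\]

We claim $\ell\leq1$. If not, then $x_1:=t^{-2}(x-\lambda)$ lies in $N$. The values of $x'$ at the three points $P_i$ of order $2$ are integral, because $2$ is a unit. So the values $x_1(P_i)$ are integral too. Completing the square and dividing by $t^6$ turns the minimal equation into $y_1^2=\prod_i(x_1-x_1(P_i))$. This equation has coefficients in $\sco$ and discriminant $t^{-12}\Delta$, contradicting minimality.

It remains to see that $\lfloor c\rfloor+\ell\leq2c$. For $c<1$ this follows from $\ell\leq2c$, and for $c\geq1$ it follows from $\ell\leq1$.
\end{proof}

The next proof passes from an integral plane cubic to an integral Weierstrass equation. This is an elementary case of a construction of Artin, Rodriguez-Villegas, and Tate \cite{ARVT}, and we carry it out by hand.

\begin{lemma}\label{lemma:v-two}
We have $c\leq\delta_{\scv_2}(E)\leq4c$.
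\end{lemma}

\begin{proof}
The elements $\sX=x\eta^3$, $\sY=y\eta^3$, $\sZ=\eta^3$ are linear coordinates on the fiber of $\scv_2^\vee$ at $E$. Define $\sX',\sY',\sZ'$ in the same way from the equation over $\sco_L$. By \eqref{equation:change},
\[
\sZ'=u^3\sZ,\qquad \sX'=u(\sX-r\sZ),\qquad \sY'=\sY-s(\sX-r\sZ)-w\sZ .
\]
The lattice $N$ is the set on which $\sX',\sY',\sZ'$ are integral. The above substitution has integral coefficients and determinant $u^4$. Hence $\Lambda$ contains the lattice $\{\sX,\sY,\sZ\in\sco\}$, and if the quotient has length $\ell\geq0$, then
\[
\delta_{\scv_2}(E)=4c-\ell .
\]
We must show $\ell\leq3c$.

The dual lattice of $\Lambda$ has a triangular basis
\[
\sZ_1=t^{a}\sZ,\qquad \sX_1=t^{b}(\sX+\lambda\sZ),\qquad \sY_1=t^{d}(\sY+\lambda'\sX+\lambda''\sZ),
\]
with $\lambda,\lambda',\lambda''\in F$ and $a+b+d=\ell$. Because $\Lambda\subset N$, each of $\sX',\sY',\sZ'$ is an $\sco_L$-linear combination of $\sX_1,\sY_1,\sZ_1$.

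Let $\Phi(\sX,\sY,\sZ)$ and $\Phi'(\sX',\sY',\sZ')$ be the two homogeneous Weierstrass cubics. By \eqref{equation:change}, $\Phi'=u^3\Phi$. It follows that the coefficients of $\Phi$, as a form in $\sX_1,\sY_1,\sZ_1$, have valuation at least $-3c$. They also lie in $F$. Thus, for $n=\lfloor3c\rfloor$,
\[
t^n\Phi=\beta\sY_1^2\sZ_1+\beta_1\sX_1\sY_1\sZ_1+\beta_3\sY_1\sZ_1^2
-\beta'\sX_1^3-\beta_2\sX_1^2\sZ_1-\beta_4\sX_1\sZ_1^2-\beta_6\sZ_1^3
\]
has coefficients in $\sco$, where $\beta=t^{n-a-2d}$ and $\beta'=t^{n-3b}$. The functions $x_1=\beta\beta'\sX_1/\sZ_1$ and $y_1=\beta^2\beta'\sY_1/\sZ_1$ on $E$ then satisfy the integral Weierstrass equation
\[
y_1^2+\beta_1x_1y_1+\beta\beta'\beta_3y_1=x_1^3+\beta\beta_2x_1^2+\beta^2\beta'\beta_4x_1+\beta^3\beta'^2\beta_6 .
\]
Since $x_1=t^{2(n-\ell)}(x+\lambda)$, this equation has discriminant $t^{12(n-\ell)}\Delta$. Minimality of $\Delta$ gives $\ell\leq n\leq3c$.
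\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}(2)}\label{subsection:proof-two}
The filtration of $f_*\sco(3e)$ by pole order has graded pieces $\sco,\omega^{-2},\omega^{-3}$. Hence $\det\scv_p\simeq\omega^{\kappa_p}$, and $\height^\st_{\scv_p}=\kappa_p\height^\st$. Since $\height^\st\geq0$, the result follows by comparing \eqref{equation:stacky-sum} and \eqref{equation:faltings-sum} term by term, using Lemmas~\ref{lemma:v-three} and~\ref{lemma:v-two}.\qed

\subsection{Proof of Corollary~\ref{corollary:questions}}\label{subsection:proof-corollary}
Theorem~\ref{theorem:main}(1) rules out $\lambda>0$. The ratios $R(E)$ in \S\ref{subsection:deduce} are nonnegative, which rules out $\lambda<0$. This proves (1).

For (2), there are finitely many elliptic curves of bounded Faltings height over a global function field; see \cite[\S3]{Ach} for an asymptotic count. By Theorem~\ref{theorem:main}(2), it remains to consider the singular curves in $\m(K)$. These are the $K$-points of the cusp $B(\bz/2\bz)$, so they correspond to quadratic \'etale $K$-algebras. Let $\nu:C'\to C$ be the normalization of $C$ in such an algebra.

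If $\sigma$ is the involution of the nodal cubic, then $\sigma-1$ has rank $1$ on the fiber of $\scv_p$. Indeed, for $p=2$ the involution of $y^2+xy=x^3$ is $y\mapsto y+x$, and for $p=3$ it acts by $-1$ on $\omega$ and trivially on $f_*\sco(2e)$. So the fiber of $\scv_p^\vee$ is the sum of the regular and trivial representations. The height of our point is therefore $-\deg\nu_*\sco_{C'}$, which is half the degree of the discriminant of $\nu$. By class field theory, $K$ has only finitely many separable quadratic extensions with discriminant of bounded degree.\qed

\section{Linear combinations of stacky heights}\label{section:combinations}

The last identity in Lemma~\ref{lemma:cyclic} is linear, so it passes to real linear combinations of stacky heights. To prove Theorem~\ref{theorem:abelian}, we show that the Faltings height violates it.

\begin{lemma}\label{lemma:jacobian}
Let $p=2g_0+1$ be odd, let $q>0$ be prime to $p$, and let $t\in K$ be admissible of degree $n$. The Jacobian $J_q$ of the curve $y^2=x^p-x-t^{-q}$ satisfies
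\[
\height(J_q)=n\sum_{i=1}^{g_0}\left\lceil\frac{q(p-2i)}{2p}\right\rceil .
\]
\end{lemma}

\begin{proof}
The curve has a rational point at infinity. So the invariant differentials on the N\'eron model of $J_q$ are the global sections of the relative dualizing sheaf of a regular model, by \cite[Theorem 9.5/4]{BLR} and duality. Away from the zeros of $t$, the curve has good reduction and the forms $\eta_i=x^{i-1}dx/y$, for $1\leq i\leq g_0$, are a basis.

At a zero of $t$ we apply a theorem of Dokchitser \cite[Theorem 1.1]{Dok}. Consider a curve $G=\sum a_{il}x^iy^l=0$ over $F$ with $G_y\neq0$. Let $\psi$ be the function on the Newton polygon of $G$ whose graph is the lower convex hull of the points $(i,l,v(a_{il}))$. Suppose the reductions of $G$ along the faces and edges of this hull define smooth subschemes of the corresponding tori. The theorem says that the forms $t^{\lfloor\psi(i,l)\rfloor}x^{i-1}y^{l-1}dx/G_y$, for $(i,l)$ an interior lattice point, are then a basis for the global sections of the relative dualizing sheaf of a regular model.

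In our case the polygon is the triangle with vertices $(0,0)$, $(p,0)$, $(0,2)$, and $\psi(i,l)=-q(1-i/p-l/2)$. There is one face, and the term $x$ lies strictly above it. The function $\psi$ is integral exactly on $p\bz\times\bz$ if $q$ is even, and on $p\bz\times2\bz$ if $q$ is odd. In coordinates $U,V$ for this lattice, the reduction along the face is $V^2-U+1$ or $V-U+1$ respectively. Each reduction along an edge is linear or equal to $V^2+1$. All of these are smooth. The interior lattice points are $(i,1)$ for $1\leq i\leq g_0$, so the forms $t^{-\lceil q(p-2i)/2p\rceil}\eta_i$ are a basis. The lemma follows by taking the degree of the divisor of $\eta_1\wedge\dots\wedge\eta_{g_0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:abelian}}\label{subsection:proof-abelian}
Let $t\in K$ be admissible of degree $n$. Put $J_q=E_q$ if $p=2$, and let $J_q$ be as in Lemma~\ref{lemma:jacobian} otherwise. As $p\leq2g+1$, we have $\dim J_q\leq g$. Let $A_q\in\sca_g(K)$ be the product of $J_q$ with a fixed principally polarized abelian variety over $k$ of the complementary dimension.

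All the $A_q$ are twists of the same constant point by the same automorphism of order $p$, through the extensions $\alpha^p-\alpha=t^{-q}$. They have good reduction away from the zeros of $t$. By \eqref{equation:stacky-sum} and Lemma~\ref{lemma:cyclic}, there is a real number $\delta$, independent of $t$ and $l$, such that
\[
h(A_{lp-1})=ln\delta .
\]

If $p=2$, then $\height(A_1)=\height(A_5)=n$. So $h/\height$ takes the values $\delta$ and $3\delta$ at points of arbitrarily large height, which proves the theorem in this case.

If $p=2g_0+1$, then $p-2i$ runs through the odd numbers $a$ with $1\leq a\leq2g_0-1$, and $\lceil(lp-1)a/2p\rceil=\lceil la/2\rceil$. Lemma~\ref{lemma:jacobian} gives
\[
\height(A_{p-1})=\frac{ng_0(g_0+1)}2,\qquad \height(A_{2p-1})=ng_0^2 .
\]
So the values of $h/\height$ at these two points are independent of $t$, and the second is the first multiplied by $(g_0+1)/g_0=(p+1)/(p-1)$. Letting $n\to\infty$ completes the proof.\qed

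\begin{remark}\label{remark:tame}
For $p>2g+1$, the Faltings height is a stacky height; compare \cite[\S3]{ESZB}. We recall why. Let $\scv$ be the Hodge bundle on a toroidal compactification of $\sca_g$ \cite{FC}. For $A\in\sca_g(F)$, the lattice $N$ of Notation~\ref{notation:local} is the Lie algebra of the semiabelian model over $\sco_L$. Since $p>2g+1$, semistable reduction is attained over a tame extension. Edixhoven \cite[Theorem 4.2]{Edi} identifies the N\'eron model of $A$ with the Galois-fixed locus in the Weil restriction of the N\'eron model over such an extension. Its Lie algebra is therefore $\Lambda$, and $\height_\scv=\height$.
\end{remark}

We finish by perturbing the curves $E_q$ so that their $j$-invariants are nonconstant.

\begin{proposition}\label{proposition:nonisotrivial}
Suppose $p\in\{2,3\}$, and let $h$ be a real linear combination of stacky heights on $\m$. Let $a$ and $b$ be the $\liminf$ and $\limsup$ of $h(E)/\height(E)$ as $\height(E)\to\infty$, taken over non-isotrivial elliptic curves over $K$. Then $b\geq\frac{12}{11}a$ if $p=2$, and $b\geq\frac{16}{15}a$ if $p=3$.
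\end{proposition}

\begin{proof}
Let $t\in K$ be admissible of degree $n$. For $q\in\{p-1,5\}$, define $E_q'$ by
\[
y^2+t^7xy+y=x^3+t^{-q}\quad(p=2),\qquad
y^2=x^3+t^{14}x^2-x-t^{-q}\quad(p=3),
\]
and define $E'$ by omitting the last term. In every case $c_4=t^{28}$, and the discriminant is a polynomial in $t$ of degree less than $42$ with constant term $1$. Hence $\deg j=84n$, so the curves are non-isotrivial of stable height $7n$.

They are semistable wherever $t$ is a unit, since $c_4$ is then a unit. They are semistable at the poles of $t$, since rescaling by $t^7$ gives an integral equation with $c_4=1$. At a zero of $t$, the curve $E'$ has good reduction, and $c(E'_q)=1$ by Tate's algorithm, as in Notation~\ref{notation:curves}. Thus $\height(E')=7n$ and $\height(E_q')=8n$.

We claim that $\delta_\scv(E_q')=\delta_\scv(E_q)$ at a zero of $t$, for every $\scv$. Work over $L=L_q$, where $v(\alpha)\geq-5/p$. Translating $y$ or $x$ by $\alpha$ gives smooth models of $E_q'$ and $E_q$ over $\sco_L$ which coincide modulo $t^4$, together with their $\Gamma$-actions. So there is an $\sco_L$-linear isomorphism $\psi:N'\to N$ between the corresponding lattices which is equivariant modulo $t^4$. The element $\theta=-\alpha^{p-1}$ has trace $1$ and valuation greater than $-4$. Therefore the equivariant map
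\[
\sum_{\gamma\in\Gamma}\gamma(\theta)\,\gamma\psi\gamma^{-1}
=\psi+\sum_{\gamma\in\Gamma}\gamma(\theta)\,(\gamma\psi\gamma^{-1}-\psi)
\]
is integral and congruent to $\psi$ modulo the maximal ideal. It is thus an isomorphism $N'\to N$, which proves the claim.

The Picard group of $\m$ is generated by $\omega$ \cite{FO}, so the stable part of $h$ is $\mu\height^\st$ for some real number $\mu$. Put $l=6/p$, so that $5=lp-1$. By the claim and Lemma~\ref{lemma:cyclic}, there is a real number $\delta$, independent of $t$, such that $R=h/\height$ satisfies
\[
R(E')=\mu,\qquad 8R(E'_{p-1})=7\mu+\delta,\qquad 8R(E_5')=7\mu+l\delta .
\]
All three ratios lie in $[a,b]$. Hence
\[
(7l+1)b\geq8R(E_5')+7(l-1)R(E')=8lR(E'_{p-1})\geq8la,
\]
which is the stated inequality for $l=3$ and $l=2$.
\end{proof}

\end{document}
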